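\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE Exact energy levels of non-associative hydrogen\\[1mm]
and linear bounds on the magnetic charge\\[2mm] of elementary particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
  Non-associative quantum mechanics admits magnetic charges that violate
  Dirac's quantization condition. For hydrogen, it has so far been used to
  exclude an interval of energy eigenvalues when the nucleus is pointlike.
  Here, the ground-state energy in an arbitrary smooth magnetic field is
  reduced exactly to a variational problem for two classical fields. All
  variational $S$-levels of a spherical distribution of magnetic charge are
  obtained from an ordinary Schr\"odinger operator. They are continuous in
  the charge $g$ and shift in proportion to $|g|$. Exact eigenstates, by
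  contrast, do not exist at any energy, for any shape of the nucleus, unless
  the total charge obeys Dirac's condition. If spectral lines are identified
  with differences of variational levels, muonium data bound the magnetic
  charge of the muon by $9\cdot 10^{-9}$ Dirac units, a factor of $5000$ below
  the previous muonium bound.
\end{abstract}

\section{Introduction}

A magnetic charge $g$ that violates Dirac's condition \cite{Dirac},
\begin{equation} \label{DiracCond}
 2q\in{\mathbb Z}\quad\mbox{where}\quad
 q=\frac{eg}{\hbar}=\frac{g}{2g_{\rm Dirac}}\,,
\end{equation}
can still be described by an algebra of observables. The kinematical momenta
of an electric charge $e$ have commutators
$[\hat{p}_j,\hat{p}_k]=i\hbar e\epsilon_{jkl}B_l$, which make sense without a
vector potential. They imply
\begin{equation} \label{Jacobi}
 [[\hat{p}_x,\hat{p}_y],\hat{p}_z]+\mbox{cyclic}=
 -\hbar^2e\,{\rm div}\vec{B}\,,
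\end{equation}
so that the product cannot be associative where magnetic charge is present
\cite{Jackiw,MSS}. States are then defined as positive linear functionals on
the algebra \cite{States}.

Bojowald, Brahma, B\"uy\"uk\c{c}am and van Kuppeveld \cite{Source}, expanding
on \cite{WeakMono}, applied this formulation to hydrogen with a pointlike
nucleus and $0<q<1/2$. For states of sharp angular momentum, they excluded an
interval of eigenvalues around the usual ground-state energy. They concluded
that this energy jumps at $g=0$, and inferred bounds on $g$ that scale with
the square root of the experimental accuracy, such as
$4.5\cdot10^{-5}g_{\rm Dirac}$ for the muon. Continuous distributions of
magnetic charge, for which (\ref{Jacobi}) is non-zero on an open set, were
left as an open problem. Addazi and Marcian\`o \cite{AM} have strengthened
the planetary bounds \cite{PT} on the proton's charge, which do not apply to
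muons or antimatter, and have treated the atom with the string-gauge wave
functions of Malkus \cite{Malkus}. Schupp and Szabo \cite{SS} have developed
a general theory of non-associative states, with finite-dimensional examples.

This paper goes further in three ways. First, we determine the infimum of the
energy over positive states for an arbitrary smooth magnetic field, and all
variational $S$-levels for an arbitrary spherical distribution of charge. The
results, (\ref{General}) and (\ref{Spherical}), are exact and show that there
is no jump at $g=0$. Second, we extend the excluded interval of eigenvalues to
the whole real line, for every $q$ that violates (\ref{DiracCond}). This step
assumes neither a pointlike nucleus, nor spherical symmetry, nor sharp angular
momentum. Third, we obtain bounds on $g$ that are linear in the experimental
accuracy.

Several ingredients have precedents. The effective potential
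$\hbar|e\vec{B}|/2m$, which will turn out to be exact in spherical symmetry,
was found in a semiclassical and adiabatic approximation for a different
field in \cite{EffPot}. Our local uncertainty relation is known for density
matrices in current-density functional theory \cite{SenTellgren,CLT}. Dirac's
condition was derived from representations of angular momentum in \cite{LWP}
and from parallel transport in \cite{WuYang}. Those arguments presuppose a
representation or a bundle, whereas we construct the bundle from a single
algebraic eigenstate. Analyticity has been put to a related use in \cite{ZK},
for eigenstates on the associative canonical algebra.

\section{Algebra and states for a general magnetic field}

We set $\hbar=m=1$, absorb $e$ in $\vec{B}$, and sum over repeated vector
indices. The Hamiltonian is
\begin{equation}
 \hat{H}=\frac{1}{2}\hat{p}_j\hat{p}_j+V\,.
\end{equation}
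The real fields $\vec{B}$ and $V$ are smooth on $X$, which is ${\mathbb R}^3$
or, if there is a singularity at the origin,
${\mathbb R}^3\setminus\{0\}$. We write $r=|\vec{x}|$ and
$\vec{n}=\vec{x}/r$. A test function is a smooth function with compact support
in $X$.

\subsection{Monopole algebra}

Let ${\cal A}$ be a complex $*$-algebra, not necessarily associative, that
contains $C^{\infty}(X)$, with the function $1$ as its unit, and three
self-adjoint elements $\hat{p}_j$. For a multi-index $\gamma$, let
$\hat{T}_{\gamma}$ be the self-adjoint part of the monomial
$\hat{p}^{\gamma}$ in some fixed ordering and bracketing. We use only the
following properties.
\begin{enumerate}
\item[(A1)] $[\hat{p}_j,f]=-i\partial_jf$ for all functions $f$, and
  $[\hat{p}_j,\hat{p}_k]=i\epsilon_{jkl}B_l$.
\item[(A2)] The associator $(\hat{a}\hat{b})\hat{c}-\hat{a}(\hat{b}\hat{c})$
  is zero if one of the three factors is a function.
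\item[(A3)] Every element is a unique finite sum
  $\sum_{\gamma}f_{\gamma}\hat{T}_{\gamma}$. Terms of highest order $|\gamma|$
  multiply like polynomials in commuting variables, up to terms of lower order.
\item[(A4)] The coefficients $f_{\gamma}$ of any associator vanish on every
  open set on which ${\rm div}\vec{B}=0$.
\end{enumerate}
Such an algebra exists for every smooth $\vec{B}$, as shown in
Appendix~\ref{a:Product}. Property (A4) is not used for the general results
(\ref{General}) and (\ref{Spherical}).

By (A2), a product $\hat{a}f\hat{b}$ needs no brackets. Moving $f$ through one
momentum at a time gives
\begin{equation} \label{Move}
 \hat{T}_{\gamma}f=\sum_{\delta\leq\gamma}(\partial^{\delta}f)\,
 \hat{c}_{\gamma\delta}\quad\mbox{with}\quad
 \hat{c}_{\gamma0}=\hat{T}_{\gamma}\quad,\quad
 \hat{c}_{\gamma\gamma}=(-i)^{|\gamma|}\,,
\end{equation}
where $\hat{c}_{\gamma\delta}$ is independent of $f$ and has order at most
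$|\gamma|-|\delta|$. In particular, the product is local, and the elements
whose coefficients are test functions form a $*$-ideal ${\cal A}_{\rm c}$.

\subsection{States and energy levels}

A state is a linear functional $\omega$ on ${\cal A}_{\rm c}$ such that
$\omega(\hat{a}^*\hat{a})\geq0$. This is the positivity condition of
\cite{States,Source}, imposed on localized observables. Some localization is
necessary even for $g=0$, because the expectation value of $r^{-3}$ diverges
in the ordinary ground state of hydrogen. As in \cite{Source}, an eigenstate
with eigenvalue $\lambda$ is a state that obeys
\begin{equation} \label{Eigen}
 \omega(\hat{a}(\hat{H}-\lambda))=0\quad\mbox{for all}\quad
 \hat{a}\in{\cal A}_{\rm c}\,.
\end{equation}

If $f$ is a real test function with $\omega(f^2)>0$, then
$\omega_f(\hat{a})=\omega(f\hat{a}f)/\omega(f^2)$ is a normalized positive
functional on all of ${\cal A}$. These functionals replace the trial functions
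of the Rayleigh--Ritz principle. The ground-state energy is
\begin{equation} \label{E1}
 E_1=\inf_{\omega,f}\omega_f(\hat{H})\,.
\end{equation}
In spherical symmetry, we define the $k$-th $S$-level by the min--max principle
\begin{equation} \label{Ek}
 E_k=\inf_{\omega,F}\;\max_{0\not=f\in F}\omega_f(\hat{H})\,,
\end{equation}
where $F$ runs over the $k$-dimensional spaces of real radial test functions
on which $\omega(f^2)$ is positive definite. The two definitions agree for
$k=1$, because any $\omega_f$ is itself a state and is not changed by a radial
cutoff equal to one near the support of $f$.

\subsection{Local moments}

For every state and all $\hat{a},\hat{b}\in{\cal A}$, there is a smooth
function $G(\hat{a},\hat{b})$ on $X$ such that
\begin{equation} \label{G}
 \omega(\hat{a}^*f\hat{b})=\int f\,G(\hat{a},\hat{b})\,{\rm d}^3x
\end{equation}
for all test functions $f$. To see this, take $f\geq0$ and a real test
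function $\chi$ equal to one on the support of $f$. For $\eta>0$, the function
$f+\eta\chi^2$ is the square of the test function $\chi\sqrt{f+\eta}$. Letting
$\eta\to0$, we find $\omega(\hat{a}^*f\hat{a})\geq0$. This functional of $f$ is
therefore a Radon measure, and by polarization so is the left-hand side of
(\ref{G}).

Now write $m_b(f)=\omega(f\hat{b})$. Equation (\ref{Move}) implies
\begin{equation}
 (-i)^{|\gamma|}m_b(\partial^{\gamma}f)=\omega(\hat{T}_{\gamma}f\hat{b})-
 \sum_{\delta<\gamma}m_{c_{\gamma\delta}b}(\partial^{\delta}f)\,.
\end{equation}
By induction on $|\gamma|$, for all $\hat{b}$ at once, every distributional
derivative of $m_b$ is a measure. Hence $m_b$ is a smooth function. Moving $f$
to the left in (\ref{G}) expresses $G(\hat{a},\hat{b})$ through derivatives of
such functions, which proves the claim.

At each point $x$, the form $G(\hat{a},\hat{b})(x)$ is sesquilinear and
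positive semidefinite. By (A2), it depends only on the values at $x$ of the
coefficients of $\hat{a}$ and $\hat{b}$.

\section{Uncertainty relations}

\subsection{General derivation}

The probability density of a state is $\rho=G(1,1)$. Suppose for now that
$\rho>0$. We define a mean velocity $\vec{w}$ and a real symmetric covariance
matrix $\Delta_{jk}$ by
\begin{equation} \label{wDelta}
 G(1,\hat{p}_k)=\rho w_k-\frac{i}{2}\partial_k\rho\quad,\quad
 {\rm Re}\,G(\hat{p}_j,\hat{p}_k)=\rho\,(\Delta_{jk}+w_jw_k)+
 \frac{\partial_j\rho\,\partial_k\rho}{4\rho}\,.
\end{equation}
The imaginary part in the first equation follows from
$[f,\hat{p}_k]=i\partial_kf$. Similarly, the identity
\[
 \hat{p}_jf\hat{p}_k-\hat{p}_kf\hat{p}_j=
 i\epsilon_{jkl}fB_l-i(\partial_jf)\hat{p}_k+i(\partial_kf)\hat{p}_j
\]
and an integration by parts give
\begin{equation}
 {\rm Im}\,G(\hat{p}_j,\hat{p}_k)=\frac{1}{2}\epsilon_{jkl}
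 \left(\rho\vec{B}+\nabla\times(\rho\vec{w})\right)_l\,.
\end{equation}
The $4\times4$ matrix of $G$ on $(1,\hat{p}_x,\hat{p}_y,\hat{p}_z)$ therefore
has the Schur complement
\begin{equation} \label{Schur}
 G(\hat{p}_j,\hat{p}_k)-\frac{G(\hat{p}_j,1)G(1,\hat{p}_k)}{\rho}=
 \rho\left(\Delta_{jk}+\frac{i}{2}\epsilon_{jkl}\Omega_l\right)\quad,\quad
 \vec{\Omega}=\vec{B}+\nabla\times\vec{w}\,,
\end{equation}
which must be positive semidefinite. With the third axis along $\vec{\Omega}$,
the diagonal entries of $\Delta$ are non-negative and obey
$\Delta_{11}\Delta_{22}\geq|\vec{\Omega}|^2/4$. We obtain the local
uncertainty relation
\begin{equation} \label{Uncert}
 {\rm tr}\,\Delta\geq|\vec{B}+\nabla\times\vec{w}|\,.
\end{equation}

\subsection{Higher moments}
\label{s:Higher}

Positivity imposes infinitely many further inequalities, and these do involve
associators. We now show that they do not strengthen (\ref{Uncert}): {\em For
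  every smooth $\vec{w}$ and every $\eta>0$, there is a state with $\rho=1$,
  mean velocity $\vec{w}$, and
  ${\rm tr}\,\Delta\leq|\vec{\Omega}|+\frac{3}{2}\eta$.} The method adapts
the order-by-order extension of strictly positive moment matrices, familiar
from the classical moment problem \cite{Moment}.

With $\Lambda=(|\vec{\Omega}|^2+\eta^2)^{1/2}$, choose
\begin{equation} \label{DeltaChoice}
 \Delta_{jk}=\frac{1}{2}\left(\Lambda\delta_{jk}-
 \frac{\Omega_j\Omega_k}{\Lambda}\right)\,.
\end{equation}
Its trace is $\Lambda+\eta^2/2\Lambda\leq|\vec{\Omega}|+\frac{3}{2}\eta$. For
$\rho=1$, the matrix (\ref{Schur}) has the strictly positive eigenvalues
$(\Lambda\pm|\vec{\Omega}|)/2$ and $\eta^2/2\Lambda$.

By (A3) and (\ref{Move}), each element of ${\cal A}_{\rm c}$ is a unique sum of
symmetrized terms
$\frac{1}{2}(f_{\gamma}\hat{T}_{\gamma}+\hat{T}_{\gamma}f_{\gamma})$. Any
family of real smooth functions $M_{\gamma}$ therefore defines a Hermitian
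linear functional by
\begin{equation}
 \frac{1}{2}\omega(f\hat{T}_{\gamma}+\hat{T}_{\gamma}f)=
 \int fM_{\gamma}\,{\rm d}^3x\,.
\end{equation}
Expanding $\hat{T}_{\alpha}f\hat{T}_{\beta}$ in this way and integrating by
parts, we see that (\ref{G}) holds with
\begin{equation} \label{Triangular}
 G(\hat{T}_{\alpha},\hat{T}_{\beta})=M_{\alpha+\beta}+
 \left(\mbox{a differential expression in the $M_{\gamma}$ with
 $|\gamma|<|\alpha|+|\beta|$}\right)\,.
\end{equation}
All effects of non-associativity are contained in the second term. For
$\hat{a}=\sum f_{\alpha}\hat{T}_{\alpha}$, property (A2) gives
\begin{equation}
 \omega(\hat{a}^*\hat{a})=\int\sum_{\alpha,\beta}\bar{f}_{\alpha}f_{\beta}\,
 G(\hat{T}_{\alpha},\hat{T}_{\beta})\,{\rm d}^3x\,.
\end{equation}
It is thus sufficient to make each Hermitian matrix
$G^{(N)}=(G(\hat{T}_{\alpha},\hat{T}_{\beta}))_{|\alpha|,|\beta|\leq N}$
positive definite at every point.

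For $N=1$, we set $M_0=1$, take the first-order $M_{\gamma}$ to be the
components of $\vec{w}$, and use (\ref{Triangular}) to choose the second-order
ones such that (\ref{DeltaChoice}) holds. Suppose that the $M_{\gamma}$ with
$|\gamma|\leq2N$ have been chosen and that $G^{(N)}>0$. Set
\begin{equation}
 M_{\gamma}=0\quad\mbox{for }|\gamma|=2N+1\quad,\quad
 M_{\gamma}(x)=t(x)\int_{S^2}u^{\gamma}\,{\rm d}^2u\quad
 \mbox{for }|\gamma|=2N+2\,.
\end{equation}
The function $t$ enters $G^{(N+1)}$ only in the block $|\alpha|=|\beta|=N+1$,
where it multiplies the matrix $\int u^{\alpha+\beta}{\rm d}^2u$. This matrix
is positive definite, because a non-zero homogeneous polynomial cannot vanish
on the whole sphere. The Schur complement of $G^{(N)}$ in $G^{(N+1)}$ is
therefore positive definite once $t(x)$ exceeds a certain continuous function
of $x$. We choose a smooth $t$ that does so. Its growth is irrelevant because
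it is integrated only against test functions. This completes the induction.

\subsection{Ground-state energy}

Let $\rho>0$, let $f$ be a real test function, and set
$\phi=f\sqrt{\rho}$. From $\hat{p}_kf=f\hat{p}_k-i\partial_kf$ and
(\ref{wDelta}), we obtain
\begin{equation} \label{KinTensor}
 {\rm Re}\,G(\hat{p}_jf,\hat{p}_kf)=\partial_j\phi\,\partial_k\phi+
 (\Delta_{jk}+w_jw_k)\phi^2\,.
\end{equation}
Therefore $\omega(f^2)=\int\phi^2{\rm d}^3x$ and
\begin{equation} \label{Energy}
 \omega(f\hat{H}f)=\int\left(\frac{1}{2}|\nabla\phi|^2+
 \left(V+\frac{1}{2}|\vec{w}|^2+\frac{1}{2}{\rm tr}\,\Delta\right)\phi^2
 \right){\rm d}^3x\,.
\end{equation}
Relation (\ref{Uncert}) bounds this expression from below, and the states of
Section~\ref{s:Higher} approach the bound as $\eta\to0$, for any $\phi$ and
$\vec{w}$. The assumption $\rho>0$ does not change the infima (\ref{E1}) and
(\ref{Ek}), since we may add to any state an arbitrarily small multiple of a
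state with $\rho=1$. We have shown that, {\em for all smooth $\vec{B}$ and $V$,}
\begin{equation} \label{General}
 E_1=\inf_{\phi,\vec{w}}\int\left(\frac{1}{2}|\nabla\phi|^2+
 \left(V+\frac{1}{2}|\vec{w}|^2+\frac{1}{2}|\vec{B}+\nabla\times\vec{w}|
 \right)\phi^2\right){\rm d}^3x\,.
\end{equation}
Here $\phi$ runs over real test functions with $\int\phi^2{\rm d}^3x=1$, and
$\vec{w}$ over smooth vector fields. The result is the same for every product
that obeys (A1)--(A3).

\section{Non-associative hydrogen with arbitrary magnetic charge}

\subsection{Spherical symmetry}
\label{s:Spherical}

Let $V=V(r)$ and $\vec{B}=q(r)\vec{n}/r^2$, where $q(r)$ measures the magnetic
charge inside radius $r$. On a sphere of fixed radius, let
$s={\rm sgn}\,q(r)$, and denote the tangential gradient by
$\nabla_{\perp}$. The flux of $\nabla\times(\phi^2\vec{w})$ through the sphere
is zero, and so
\begin{eqnarray}
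 \oint\phi^2|\vec{B}+\nabla\times\vec{w}|&\geq&
 \oint\phi^2\left(|\vec{B}|+s\,\vec{n}\cdot(\nabla\times\vec{w})\right)
 =\oint\left(\phi^2|\vec{B}|-2s\phi\,\vec{n}\cdot(\nabla\phi\times\vec{w})
 \right)\nonumber\\
 &\geq&\oint\left(\phi^2|\vec{B}|-|\nabla_{\perp}\phi|^2-\phi^2|\vec{w}|^2
 \right)\,.
\end{eqnarray}
Combined with (\ref{Uncert}) and (\ref{Energy}), this inequality eliminates
$\vec{w}$:
\begin{equation} \label{RadialBound}
 \omega(f\hat{H}f)\geq\int\left(\frac{1}{2}(\partial_r\phi)^2+
 \left(V+\frac{1}{2}|\vec{B}|\right)\phi^2\right){\rm d}^3x\,.
\end{equation}

The state need not be spherically symmetric. For radial $f$, let
$\langle\cdot\rangle$ be the mean over a sphere and define the radial test
function $u=f\sqrt{\langle\rho\rangle}$. Then $\langle\phi^2\rangle=u^2$, and
the Cauchy--Schwarz inequality gives
\begin{equation}
 \langle(\partial_r\phi)^2\rangle-(\partial_ru)^2=
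 f^2\left(\langle(\partial_r\sqrt{\rho})^2\rangle-
 \frac{\langle\sqrt{\rho}\,\partial_r\sqrt{\rho}\rangle^2}{\langle\rho\rangle}
 \right)\geq0\,.
\end{equation}
Thus $\omega_f(\hat{H})$ is at least the Rayleigh quotient of $u$ for the
ordinary Schr\"odinger operator
\begin{equation} \label{h}
 h=-\frac{1}{2}\nabla^2+V(r)+\frac{|q(r)|}{2r^2}\,.
\end{equation}
The map $f\mapsto u$ is linear and injective. Hence $E_k\geq\lambda_k(h)$,
where $\lambda_k(h)$ is the $k$-th min--max value of $h$ on radial test
functions. Conversely, in the state of Section~\ref{s:Higher} with
$\vec{w}=0$, the energy $\omega_f(\hat{H})$ exceeds the Rayleigh quotient of
$f$ by at most $\frac{3}{4}\eta$, for all $f$ at once. Therefore, {\em for
  every spherical distribution of magnetic charge,}
\begin{equation} \label{Spherical}
 E_k=\lambda_k(h)\quad\mbox{for all}\quad k\geq1\,.
\end{equation}

\subsection{Pointlike nucleus}

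For constant $q(r)=q$ and the Coulomb potential $V=-\alpha/r$, the last term
in (\ref{h}) is a centrifugal barrier with $\ell_q(\ell_q+1)=|q|$. The
min--max values are the Coulomb eigenvalues of the radial solutions that
behave like $r^{\ell_q}$ at the origin. With units restored,
\begin{equation} \label{Point}
 E_k=-\frac{m\alpha^2}{2\hbar^2(k+\ell_q)^2}\quad,\quad
 \ell_q=\sqrt{|q|+\frac{1}{4}}-\frac{1}{2}
\end{equation}
for every real $q$. From now on we set $\alpha=1$.

For $2q\in{\mathbb Z}$, these are the known eigenvalues in the sector of
lowest angular momentum \cite{Malkus}. The string-gauge solutions used in
\cite{AM} formally continue them to other $q$. Those solutions do not define
states, however, because their higher derivatives are not square integrable at
the string, and they give no information about general positive
functionals. Equation (\ref{Point}) shows that the continued values are the
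exact variational levels. In particular, $E_1$ is continuous at $g=0$.

\subsection{Angular momentum}
\label{s:AngMom}

The ground-state energy in (\ref{Point}) can be confirmed in the polynomial
algebra used in \cite{Source}. The components of
$\hat{L}=\vec{x}\times\hat{p}$ commute with $r$ and obey
\begin{equation}
 \vec{n}\cdot\hat{L}=0\quad,\quad
 [\hat{L}_j,n_k]=i\epsilon_{jkl}n_l\quad,\quad
 [\hat{L}_j,\hat{L}_k]=i\epsilon_{jkl}(\hat{L}_l+qn_l)\,.
\end{equation}
With $\hat{K}=\hat{L}_j\hat{L}_j$ and $\hat{N}=\vec{n}\times\hat{L}$, these
relations imply
\begin{equation} \label{NRel}
 \hat{N}_j^*\hat{N}_j=\hat{K}\quad,\quad \hat{L}_j\hat{N}_j=-iq\quad,\quad
 \hat{N}_j-\hat{N}_j^*=2in_j\,.
\end{equation}
For $\hat{Y}_j=\hat{L}_j-i\,{\rm sgn}(q)\hat{N}_j$ we then have
$\hat{Y}_j^*\hat{Y}_j=2(\hat{K}-|q|)$. Every normalized positive functional
therefore obeys
\begin{equation} \label{KBound}
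 \omega(\hat{K})\geq|q|\,,
\end{equation}
which improves on the condition $\omega(\hat{K})\geq0$ used in
\cite{Source}. The decomposition
\begin{equation} \label{HSplit}
 \hat{H}=\frac{1}{2}(\vec{n}\cdot\hat{p})^*(\vec{n}\cdot\hat{p})+
 \frac{\hat{K}}{2r^2}-\frac{1}{r}
\end{equation}
now turns into a sum of squares,
\begin{equation}
 \hat{H}+\frac{1}{2(1+\ell_q)^2}=\frac{1}{2}\hat{Z}^*\hat{Z}+
 \frac{1}{4}(r^{-1}\hat{Y}_j)^*(r^{-1}\hat{Y}_j)\quad,\quad
 \hat{Z}=\vec{n}\cdot\hat{p}+i\left(\frac{\ell_q}{r}-\frac{1}{1+\ell_q}
 \right)\,.
\end{equation}
Since the trial functionals $\omega_f$ restrict to the polynomial algebra,
$E_1$ is the infimum of the energy there as well.

The jump found in \cite{Source} comes from assigning the quantum number $1/2$
to the conserved angular momentum $\hat{J}=\hat{L}-q\vec{n}$. This assignment
is incompatible with $\vec{n}\cdot\hat{J}=-q$, by an argument of the type
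given in \cite{LWP}. If $\hat{J}^2=3/4$ is sharp, the $\hat{J}_j$ generate a
multiple of the spin-$1/2$ representation from the Gelfand--Naimark--Segal
vector. On this vector,
$\hat{J}_j\hat{J}_k+\hat{J}_k\hat{J}_j=\frac{1}{2}\delta_{jk}$. Using
$n_j[\hat{J}_j,n_k]=0$, we find
\begin{equation}
 q^2=\omega((\vec{n}\cdot\hat{J})^2)=\omega(n_jn_k\hat{J}_j\hat{J}_k)=
 \frac{1}{4}\,.
\end{equation}
There is no such state for $0<|q|<1/2$.

\subsection{Nuclear size and electron spin}
\label{s:Robust}

For small charges, (\ref{Point}) gives the shift $|q|/k^3$. Two effects could
conceivably remove a term of this order, and we check that they do not.

First, let the magnetic charge have one sign and be spread over a ball of
radius $R$, in units of the Bohr radius. By Hardy's inequality, the last term
of (\ref{h}) is a form-bounded perturbation of the Coulomb operator, uniformly
in $R$. The unperturbed $S$-states $\psi_k$ have the expectation value $2/k^3$
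of $r^{-2}$ and obey $|\psi_k|^2\leq1/(\pi k^3)$. Regular perturbation theory
in (\ref{Spherical}) then gives
\begin{equation} \label{Shift}
 E_k=-\frac{1}{2k^2}+\frac{|q|}{k^3}(1-2\theta_kR)+O(q^2)\quad\mbox{with}\quad
 0\leq\theta_k\leq1\,.
\end{equation}
For a nucleus of the size of a proton, $2R<10^{-4}$.

Second, the term $|\vec{B}|/2$ in (\ref{h}) is a Landau zero-point energy,
which the Zeeman term can cancel in a uniform field. For a pointlike nucleus,
we tensor the algebra with the Pauli matrices and replace $\hat{K}$ in
(\ref{HSplit}) by $\hat{K}-\kappa q\,\vec{\sigma}\cdot\vec{n}$, where
$\kappa\approx1$ is half the $g$-factor. By (\ref{NRel}) and the
Cauchy--Schwarz inequality, a normalized positive functional obeys
\begin{equation}
 |\omega(\vec{\sigma}\cdot\vec{n})|=|{\rm Im}\,\omega(\sigma_j\hat{N}_j)|
 \leq\sqrt{3\omega(\hat{K})}\,.
\end{equation}
If $3\kappa^2|q|\leq1$, the function $t-\kappa|q|\sqrt{3t}$ increases for
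$t\geq|q|$, and (\ref{KBound}) implies
\begin{equation}
 \omega(\hat{K}-\kappa q\,\vec{\sigma}\cdot\vec{n})\geq
 q':=|q|\left(1-\kappa\sqrt{3|q|}\right)\,.
\end{equation}
We apply this inequality to $\omega_{f/r}$ and estimate the radial term of
(\ref{HSplit}) by (\ref{KinTensor}). The result is (\ref{RadialBound}) with
$q'$ in place of $|q|$. On the other hand, the Zeeman term does not contribute
in our trial states if the spin is unpolarized. The levels with spin therefore
lie between the values of (\ref{Point}) at $q'$ and at $q$, and spin changes
the shift only at order $|q|^{3/2}$.

\section{Eigenvalue constraint}
\label{s:Eigen}

We now ask whether (\ref{Eigen}) has solutions. Let $U=\{r>R\}$ be the
exterior of the nucleus, with $R=0$ for a point charge. We assume that
$\vec{B}$ and $V$ are real analytic on $U$ and that ${\rm div}\vec{B}=0$
there. These conditions hold for the static fields of any sources inside the
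nucleus, and uniform external fields may be added. Let $4\pi q$ be the flux of
$\vec{B}$ through a sphere around the nucleus. We will prove: {\em If a state
  obeys (\ref{Eigen}) for some $\lambda$, and its density does not vanish
  identically on $U$, then $2q$ is an integer.} The state need not be
normalizable.

\subsection{Local wave functions}

By (A4), we may calculate associatively on $U$. On a small ball around
$y\in U$, choose an analytic vector potential $\vec{A}$ and define
$\hat{D}_j=i(\hat{p}_j+A_j)$. Such locally defined elements may be inserted in
$G$, because both $G$ and the product are local. The $\hat{D}_j$ commute with
one another and obey $\hat{D}_j^*=-\hat{D}_j$ and
$[\hat{D}_j,f]=\partial_jf$. Equations (\ref{G}) and (\ref{Eigen}) then imply
\begin{equation} \label{Leibniz}
 \partial_jG(\hat{a},\hat{b})=G(\hat{D}_j\hat{a},\hat{b})+
 G(\hat{a},\hat{D}_j\hat{b})\quad,\quad
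 G(\hat{a},\hat{b}(\hat{H}-\lambda))=0\,.
\end{equation}
These two identities are sufficient to run the standard proof of analytic
elliptic regularity. As shown in Appendix~\ref{a:Growth}, the functions
$G_{\alpha\beta}=G(\hat{D}^{\alpha},\hat{D}^{\beta})$ obey
\begin{equation} \label{Growth}
 |\partial^{\gamma}G_{\alpha\beta}|\leq
 c^{|\alpha|+|\beta|+|\gamma|+1}\,|\alpha|!\,|\beta|!\,|\gamma|!
\end{equation}
on a ball around $y$, with a constant $c$. This is where the eigenvalue
condition is essential. In a general state, the higher moments can be as large
as we like, as seen in Section~\ref{s:Higher}.

Let ${\cal H}_x$ be the Hilbert space obtained from the form
$G(\cdot,\cdot)(x)$ by factoring out null elements and completing, and let
$[\hat{a}]_x$ be the class of $\hat{a}$. By (\ref{Growth}), the series
\begin{equation}
 v(x)=\sum_{\alpha}\frac{(x-y)^{\alpha}}{\alpha!}\,[\hat{D}^{\alpha}]_y
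\end{equation}
converges in ${\cal H}_y$ on a ball $O$ around $y$. On this ball,
\begin{equation} \label{Gram}
 \left(\partial^{\alpha}v(x),\partial^{\beta}v(x)\right)=G_{\alpha\beta}(x)\,,
\end{equation}
because both sides are analytic and, by (\ref{Leibniz}), have the same
derivatives at $y$. The assignment
$\Theta_x[\hat{D}^{\alpha}]_x=\partial^{\alpha}v(x)$ therefore defines an
isometry $\Theta_x\colon{\cal H}_x\to{\cal H}_y$ for $x\in O$. A vector
orthogonal to its range is orthogonal to $v$ throughout $O$, by analyticity,
and hence to every $[\hat{D}^{\alpha}]_y$. Thus $\Theta_x$ is unitary.

\subsection{Charge quantization}

For a path $\Gamma$ in $O$ from $x$ to $x'$, define the unitary map
\begin{equation} \label{Transport}
 \tau_{\Gamma}=\exp\left(i\int_{\Gamma}\vec{A}\cdot{\rm d}\vec{x}\right)
 \Theta_{x'}^{-1}\Theta_x\colon{\cal H}_x\to{\cal H}_{x'}\,.
\end{equation}
It does not depend on the choices made. Indeed, let $O'$, $\vec{A}'$ and $v'$
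be a second choice, with $\vec{A}'=\vec{A}+\nabla\xi$ on $O\cap O'$. Then
$\hat{D}'_j=e^{-i\xi}\hat{D}_je^{i\xi}$, so that the derivatives of $v'$ and
of $e^{i\xi}v$ have the same Gram matrix (\ref{Gram}). Matching them at one
point defines a unitary map $W$, and $v'=We^{i\xi}v$ on all of $O\cap O'$ by
analyticity. It follows that $\Theta'_x=e^{i\xi(x)}W\Theta_x$, which leaves
(\ref{Transport}) unchanged.

By composition, $\tau_{\Gamma}$ is defined for every piecewise smooth path in
$U$. Since $U$ is connected and ${\cal H}_x\not=0$ wherever $\rho(x)>0$, none
of the spaces ${\cal H}_x$ is zero. For a loop contained in one of the balls
$O$, the map (\ref{Transport}) is the scalar $e^{i\Phi}$, where $\Phi$ is the
enclosed flux.

Now take a sphere around the nucleus and triangulate it so finely that each
triangle lies in one of the balls. Transport around the equator is a product
of conjugates of the transports around the northern triangles, all of which
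are scalars. It therefore equals $e^{i\Phi_{\rm N}}$, with the outward flux
$\Phi_{\rm N}$ through the northern hemisphere. In the same way, it equals
$e^{-i\Phi_{\rm S}}$. On a non-zero Hilbert space, this requires
\begin{equation}
 1=e^{i(\Phi_{\rm N}+\Phi_{\rm S})}=e^{4\pi iq}\,,
\end{equation}
which completes the proof.

For a pointlike nucleus, the converse also holds. If $2q\in{\mathbb Z}$, the
known bound states \cite{Malkus} are smooth sections of the monopole bundle
\cite{WuYang} over $X$, and their expectation values solve
(\ref{Eigen}). Dirac's condition is then necessary and sufficient for the
existence of a non-zero eigenstate.

\section{Conclusions}

Energy levels and energy eigenvalues are different notions in non-associative
hydrogen. The variational levels are determined by a single local uncertainty
relation, because higher moments can always be chosen to satisfy the remaining
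positivity conditions. They depend continuously on the magnetic charge, and we
have computed them without assuming that the charge is concentrated in a
point. The eigenvalue condition removes this freedom in the higher moments. It
forces them to come from local wave functions, which can be patched together
only if Dirac's condition holds.

The levels refer to the notion of positivity used in \cite{States,Source}. A
more restrictive notion of states would preserve our lower bounds and the
absence of eigenstates, but it might raise the levels. For the same reason,
(\ref{General}) is in general only a lower bound on the Hilbert-space
ground-state energy when a vector potential exists. We have not treated levels
other than the $S$-series, nor have we decided whether eigenstates exist for
an extended distribution whose total charge obeys (\ref{DiracCond}).

There are two ways to confront these results with spectroscopy. If an atomic
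level is required to be an exact eigenstate, Section~\ref{s:Eigen} excludes
every charge with $0<|g|<g_{\rm Dirac}$. A more cautious approach allows
states without a sharp energy and identifies the observed $S$-levels with the
variational ones. This identification is correct at $g=0$, but for fractional
charges it is a physical assumption, as we have not derived a theory of line
shapes. By Section~\ref{s:Robust}, it gives
$E_2-E_1=\frac{3}{8}-\frac{7}{8}|q|$ to leading order. The $1S$--$2S$ frequency
$\nu$ is therefore lowered by
\begin{equation} \label{Linear}
 \frac{\delta\nu}{\nu}=-\frac{7}{3}|q|=
 -\frac{7}{6}\,\frac{|g|}{g_{\rm Dirac}}\,.
\end{equation}
We add this non-relativistic shift to the standard prediction. As in
\cite{Source}, the orbiting particle is taken to have no magnetic charge. The
proton's charge is negligible by the macroscopic bounds \cite{PT,AM}, so that
ordinary hydrogen can serve as a reference.

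In muonium, the measured interval is $2\,455\,528\,941.0(9.8)$~MHz and the
predicted one is $2\,455\,528\,935.4(1.4)$~MHz \cite{Muonium}. Allowing for
their full difference plus two standard deviations, we have
$|\delta\nu|\leq25.4$~MHz, and (\ref{Linear}) yields
\begin{equation}
 |g_{\rm muon}|\leq9\cdot10^{-9}\,g_{\rm Dirac}\,.
\end{equation}
This value is $5000$ times smaller than the muonium bound of
\cite{Source,WeakMono}, even though we have used a ten times larger relative
uncertainty. In antihydrogen, the measured frequency differs from the value
expected for hydrogen by $0.9(5.4)$~kHz out of $2.466\cdot10^{12}$~kHz
\cite{AntiH}. The same procedure gives
\begin{equation}
 |g_{\rm antiproton}|\leq5\cdot10^{-12}\,g_{\rm Dirac}\,.
\end{equation}
These bounds are spectroscopic. The force exerted on a magnetic charge by an
external field provides an independent test, which we have not analyzed and
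which may well be more restrictive for trapped antihydrogen.

The further bound $1.4\cdot10^{-9}g_{\rm Dirac}$ of \cite{Source,WeakMono}
rests on the premise that atomic clocks limit the lowest value of $\hat{J}^2$
to $\delta L^2=5\cdot10^{-19}$, combined with $\omega(\hat{J}^2)\geq q^2$. We
have not relied on this premise. If it is granted, (\ref{KBound}) gives
$\omega(\hat{J}^2)\geq q^2+|q|$, and the bound improves to
$|g|\leq10^{-18}g_{\rm Dirac}$.

\begin{appendix}

\section{Construction of the monopole algebra}
\label{a:Product}

We use the kernel form of the magnetic Weyl product \cite{MP}, whose extension
to fields with sources underlies non-associative magnetic translations
\cite{Jackiw,BMS}. As a vector space, let ${\cal A}$ consist of the integral
kernels $a(x,z)$ of differential operators with smooth coefficients on $X$. A
function $f$ has the kernel $f(x)\delta(x-z)$, and $\hat{p}_j$ has the kernel
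of $-i\partial_j$. Define
\begin{equation} \label{Product}
 (ab)(x,z)=\int a(x,y)\,b(y,z)\,e^{-i\Phi(x,y,z)}\,{\rm d}^3y\quad,\quad
 a^*(x,z)=\overline{a(z,x)}\,,
\end{equation}
where $\Phi(x,y,z)$ is the flux of $\vec{B}$ through the oriented flat
triangle with the given vertices. Only finitely many derivatives of $\Phi$ at
$x=y=z$ enter, so that (\ref{Product}) is again the kernel of a differential
operator. The antisymmetry of $\Phi$ implies $(ab)^*=b^*a^*$.

Each derivative that acts on the phase lowers the order, which gives
(A3). Since $\Phi=0$ when two vertices coincide, a product with a function is
ordinary multiplication of the kernel. This observation gives (A2) and the
first relation in (A1). The expansion
$\Phi=\frac{1}{2}\vec{B}(x)\cdot((y-x)\times(z-x))+\cdots$ shows that
$\hat{p}_j\hat{p}_k$ is the kernel of
$-\partial_j\partial_k+\frac{i}{2}\epsilon_{jkl}B_l$, which gives the second
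relation. Finally, the phases in $(ab)c$ and $a(bc)$ differ by
\begin{equation}
 \Phi(y,z,z')-\Phi(x,z,z')+\Phi(x,y,z')-\Phi(x,y,z)\,,
\end{equation}
the flux through the boundary of a tetrahedron. It vanishes for small
tetrahedra in a region free of magnetic charge, which proves (A4).

\section{Growth of moments in an eigenstate}
\label{a:Growth}

We derive (\ref{Growth}) from (\ref{Leibniz}) by the method of nested balls of
Morrey and Nirenberg \cite{MN}. Near $y$, we have
\begin{equation}
 \hat{C}:=2(\hat{H}-\lambda)=-\hat{D}_j\hat{D}_j+u_j\hat{D}_j+u_0
\end{equation}
with analytic functions $u_0,\ldots,u_3$. Their derivatives of order $m$ are
bounded by $cM^mm!$ on a ball of radius $2d$ around $y$, where we may assume
$d\leq\min\{1,1/(2M)\}$. For $0\leq s\leq d$, let $O_s$ be the ball of radius
$2d-s$, and define
\begin{equation}
 \|\hat{b}\|_s^2=\int_{O_s}G(\hat{b},\hat{b})\,{\rm d}^3x\quad,\quad
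 S_k(s)=\max_{|\alpha|=k}\|\hat{D}^{\alpha}\|_s\,.
\end{equation}
The constant $c$ may change from line to line, but does not depend on
$\hat{b}$, $s$, or the parameters $\eta$, $k$ and $N$ below.

Let $0\leq\chi\leq1$ be a test function supported in $O_s$, equal to one on
$O_{s+\eta}$, with $|\nabla\chi|\leq2/\eta$. The first identity in
(\ref{Leibniz}) and an integration by parts give
\begin{equation}
 I^2:=\int\chi^2G(\hat{D}_j\hat{b},\hat{D}_j\hat{b})=
 \int\chi^2G\left(\hat{b},(\hat{C}-u_j\hat{D}_j-u_0)\hat{b}\right)-
 2\int\chi(\partial_j\chi)\,G(\hat{b},\hat{D}_j\hat{b})\,.
\end{equation}
By the Cauchy--Schwarz inequality,
$I^2\leq\|\hat{b}\|_s\|\hat{C}\hat{b}\|_s+c\eta^{-1}\|\hat{b}\|_sI+
c\|\hat{b}\|_s^2$. Therefore,
\begin{equation} \label{Cacc}
 \|\hat{D}_j\hat{b}\|_{s+\eta}\leq I\leq
 c\left(\eta^{-1}\|\hat{b}\|_s+\eta\|\hat{C}\hat{b}\|_s\right)\,.
\end{equation}

We apply this estimate to $\hat{b}=\hat{D}^{\alpha}$ with $|\alpha|=k$. By the
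second identity in (\ref{Leibniz}), $\hat{D}^{\alpha}\hat{C}$ has norm
zero. We may thus replace $\hat{C}\hat{D}^{\alpha}$ by
\begin{equation}
 [\hat{C},\hat{D}^{\alpha}]=-\sum_{0\not=\beta\leq\alpha}
 \binom{\alpha}{\beta}\left((\partial^{\beta}u_j)\hat{D}_j+
 \partial^{\beta}u_0\right)\hat{D}^{\alpha-\beta}\,.
\end{equation}
Since $\sum_{|\beta|=m}\binom{\alpha}{\beta}=\binom{k}{m}\leq k^m/m!$, we obtain
\begin{equation} \label{Comm}
 \|\hat{C}\hat{D}^{\alpha}\|_s\leq
 c\sum_{m=1}^k(kM)^m\left(S_{k-m+1}(s)+S_{k-m}(s)\right)\,.
\end{equation}

Fix $N\geq1$, and set $\eta=d/N$ and $z_k=\eta^kS_k(k\eta)$. For $k<N$ we have
$kM\eta\leq1/2$, and each $S_l(s)$ is non-increasing in $s$. Inequalities
(\ref{Cacc}) and (\ref{Comm}) at $s=k\eta$ then give
\begin{equation}
 z_{k+1}\leq cz_k+c\sum_{m=1}^k2^{-m}(\eta z_{k-m+1}+\eta^2z_{k-m})\leq
 3c\max_{l\leq k}z_l\,.
\end{equation}
Taking $c\geq1$, we conclude that $S_N(d)\leq(3cN/d)^NS_0(0)$. With a new
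constant, $S_N(d)\leq c^{N+1}N!$ for all $N$.

Finally, (\ref{Leibniz}) implies
$\partial^{\gamma}G_{\alpha\beta}=\sum_{\delta\leq\gamma}
\binom{\gamma}{\delta}G_{\alpha+\delta,\beta+\gamma-\delta}$. The
Cauchy--Schwarz inequality and $(a+b)!\leq2^{a+b}a!\,b!$ now give
(\ref{Growth}) with the $L^1$-norm on $O_d$ in place of the absolute value. By
the Sobolev inequality, the supremum of a function on $O_d$ is bounded by the
$L^1$-norms of its derivatives up to order four. This step only changes $c$,
and (\ref{Growth}) follows.

\end{appendix}

\end{document}
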